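\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\hG}{\widehat G}
\newcommand{\hH}{\widehat H}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\pa}[1]{\langle #1,\alpha^\vee\rangle}
\begin{document}

\title{Functional Equations of $L$-Functions for Kloosterman Sheaves of Reductive Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

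\begin{abstract}
Heinloth, Ng\^o and Yun attach a Kloosterman sheaf to each representation of a simple algebraic group. We give a closed formula for the constant in the functional equation of its $L$-function, for every group, every representation, and every prime not dividing the Coxeter number. The case of $\SL_2$ is a theorem of Fu and Wan. The main step is to find the action of Frobenius in the local monodromy at $\infty$, by calculating Hessians on the affine Grassmannian. We deduce the determinants of Yun's orthogonal Galois representations attached to moments of Kloosterman sheaves.
\end{abstract}

\section*{Introduction}

Let $p\ne\ell$ be primes, $\F$ an algebraic closure of $\F_p$, and $\psi:\F_p\to\Ql^\ast$ a nontrivial character. Let $\hG$ be a simply connected almost simple group over $\Ql$, with maximal torus $\hH$, center $Z$, weight lattice $\Lambda$, root system $R$, Weyl group $W$ and Coxeter number $h$. For $\mu\in\Lambda$ put $|\mu|=\sum_{\alpha>0}|\pa\mu|$. Let $V$ be the irreducible representation of highest weight $\lambda$, and set
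$$n=\dim V,\qquad k=|\lambda|,\qquad m_\mu=\dim V_\mu .$$
Every weight $\mu$ of $V$ satisfies $|\mu|\equiv k\pmod 2$.

Heinloth, Ng\^o and Yun \cite{HNY} attach to $V$ a lisse sheaf $\Kl^V$ of rank $n$ on $\Gm$ over $\F_p$. We normalize it as in \cite{Y1}, so that it is pure of weight $k$. The standard representation of $\SL_h$ gives Deligne's sheaf $\Kl_h$, and the representations of $\SL_2$ give the sheaves $\mathrm{Sym}^k(\Kl_2)$. With $j:\Gm\to\PP$ the inclusion, the function $M_V(p,T)=L(\PP,j_\ast\Kl^V,T)$ satisfies
$$M_V(p,T)=c\,T^\delta M_{V^\vee}\left(p,\frac1{p^{k+1}T}\right),$$
where $F$ is the geometric Frobenius and
$$c=\prod_{i=0}^2\det(-F,H^i(\PP_\F,j_\ast\Kl^V))^{(-1)^{i+1}},\qquad
\delta=-\chi(\PP_\F,j_\ast\Kl^V).$$
By Yun's autoduality \cite[\S2]{Y1}, the group $H^1$ carries a perfect $(-1)^{k+1}$-symmetric pairing. For even $k$ it is alternating, and $c=p^{(k+1)\delta/2}$. The problem is therefore to find $c$ for odd $k$. Odd $k$ occurs in types $A_{2m-1}$, $C_m$ and $E_7$, and in types $B_m$ and $D_{m+1}$ with $m\equiv1,2\pmod4$. In all these types $h$ is even.

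Fu and Wan \cite{FW} solved the problem for $\SL_2$ and $p\neq2$, confirming signs predicted by Evans. Yun \cite{Y1} covered $p=2$, and Fres\'an, Sabbah and Yu \cite{FSY} obtained functional equations for the resulting Euler products over $\Q$. For every $\hG$ and every $V$ with $k$ odd, Yun also constructed an orthogonal representation $M_\ell^V$ of $\mathrm{Gal}(\overline\Q/\Q)$ whose Frobenius polynomials are the $M_V(p,T)$ for large $p$. Beyond $\SL_2$ its determinant seems to be known only in individual cases, such as $\mathrm{Sym}^3(\Kl_4)$, treated by Qin \cite{Q}. The action of inertia at $\infty$, which gives $\delta$, is described in \cite{GR,HNY} for $p\nmid|W|$, by Xu and Yi \cite{XY} for $p\nmid h$, and by Gao \cite{G} for classical groups and odd $p\mid h$. The sign of $c$ depends also on the action of Frobenius there.

\bigskip
Suppose $k$ is odd and $p\nmid h$. Fix a Coxeter element $\tau\in W$ and a primitive $h$-th root of unity $\zeta\in\F$. Up to a scalar there is a unique nonzero additive map
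$$\xi:\Lambda\to\F\quad\hbox{with}\quad\xi(\tau\mu)=\zeta\,\xi(\mu),$$
and it vanishes on no root (Lemma 1.1). Let $\Omega$ be a set of representatives for the $\tau$-orbits of weights of $V$. For $\mu\in\Omega$ put $d_\mu=2^{m_\mu}$ if $\xi(\mu)=0$. Otherwise put
$$d_\mu=\Biggl((-1)^{\frac{|\mu|+1}2}\prod_{\substack{\alpha\in R\\ \pa\mu>0}}\left(\frac{\xi(\alpha)}{h\,\xi(\mu)}\right)^{\pa\mu}\Biggr)^{m_\mu}
\prod_{\substack{\alpha>0\\ \pa\mu=0}}\left(\frac{\xi(\alpha)}{\xi(\mu)}\right)^{2\nu(\mu,\alpha)},$$
where $\nu(\mu,\alpha)=\sum_{i\ge1}m_{\mu+i\alpha}$. This depends only on the orbit of $\mu$. Define
$$\Delta=(-1)^{n/2}\prod_{\mu\in\Omega}d_\mu,\qquad
s=\sum_{\mu\in\Omega,\ \xi(\mu)\ne0}m_\mu,\qquad
b=\sum_{\langle\mu,2\rho^\vee\rangle=1}m_\mu,$$
where $2\rho^\vee$ is the sum of the positive coroots. Finally choose $w_p\in W$ with $w_p\tau w_p^{-1}=\tau^p$. It permutes the $\tau$-orbits for which $\xi(\mu)\ne0$ and $m_\mu$ is odd. Let $\sgn(p)$ be the signature of this permutation.

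\begin{theorem}
If $k$ is odd and $p\nmid h$, then $\delta=s-b$, $\Delta\in\F_p^\ast$, and
$$c=(-1)^\delta\,\sgn(p)\left(\frac\Delta p\right)p^{\frac{(k+1)\delta}2}.$$
\end{theorem}

Replacing $\F$ by $\Q(e^{2\pi i/h})$ in these definitions gives an integer $\delta_0=s-b$, a number $\Delta_0\in\Q^\ast$ and a character $\sgn_0$ of $(\Z/h)^\ast$. Let $\chi_V$ be the primitive Dirichlet character with $\chi_V(p)=\sgn_0(p)\bigl(\frac{\Delta_0}p\bigr)$ for large $p$.

\begin{corollary}
Let $k$ be odd.

(i) We have $\det M^V_\ell=\chi_V\otimes\Q_\ell(-(k+1)\delta_0/2)$.

(ii) At every prime $p$ with $\delta=\delta_0$, whether or not it divides $h$, we have $c=(-1)^{\delta}\chi_V(p)\,p^{(k+1)\delta/2}$.

(iii) If $\hG=\SL_h$ and $h$ is a power of $2$, then (ii) applies to $p=2$. For these groups $c$ is thus determined for all $V$ and all $p$.
\end{corollary}

We do not determine $c$ at those prime divisors of $h$ for which $\delta\ne\delta_0$.

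For $\SL_2$ the orbits are represented by $\mu=2i+1$ with $0\le i<n/2$. Modulo squares, $-d_\mu$ is $-2$ if $p\mid 2i+1$ and $(-1)^i(2i+1)$ otherwise. So Theorem 0.1 becomes the formula of \cite{FW}.

For $\mathrm{Sp}_4$ take $\xi(x,y)=x+y\sqrt{-1}$. The factors involving $\nu$ cancel $\sgn_0$, and for every $V$ with $k$ odd we get the Jacobi symbol
$$\chi_V(p)=\left(\frac p{N_V}\right),\qquad N_V=\prod_{x>0}x^{m_{(x,0)}}\prod_{x>y>0}(x^2+y^2)^{m_{(x,y)}}.$$
For the symmetric cube $N_V=15$, in agreement with the character of the modular form found in \cite{Q}.

\bigskip
As in \cite{FW}, we use Laumon's product formula \cite[3.2.1.1]{L}. Let $t$ be the coordinate of $\Gm$. For $x=0,\infty$ write $\epsilon_x(\mathcal K)$ for the local constant $\epsilon(\PP_{(x)},\mathcal K|_{\PP_{(x)}},dt/t)$ on the henselization at $x$. The form $dt/t$ has no zero or pole on $\Gm$, so
$$c=p^n\,\epsilon_0(j_\ast\Kl^V)\,\epsilon_\infty(j_\ast\Kl^V).$$
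Theorem 0.1 therefore follows from the next two propositions, in which $k$ is odd and $p\nmid h$, and the Grothendieck--Ogg--Shafarevich formula. They are proved in \S2 and \S3.

\begin{proposition}
The inertia invariants of $\Kl^V$ at $0$ have dimension $b$, and
$$\epsilon_0(j_\ast\Kl^V)=(-1)^b\,p^{-\frac{n+(k+1)b}2}.$$
\end{proposition}

\begin{proposition}
At $\infty$ the sheaf $\Kl^V$ has Swan conductor $s$ and no inertia invariants. We have $\Delta\in\F_p^\ast$ and
$$\epsilon_\infty(j_\ast\Kl^V)=(-1)^s\,\sgn(p)\left(\frac\Delta p\right)p^{\frac{(k+1)s-n}2}.$$
\end{proposition}

Proposition 0.4 rests on Theorem 3.3, which gives the arithmetic local monodromy of $\Kl^V$ at $\infty$ and extends \cite[Theorem 2.1]{FW} to all groups. The geometry needed for both propositions is in \S1. Corollary 0.2 is proved in \S4.

\section{Calculation of critical points and Hessians}

In \S\S1--3 the prime $p$ is odd and does not divide $h$, and $k$ is arbitrary unless stated otherwise. Then $p$ is good for $R$, is prime to $|Z|=[\Lambda:\Z R]$, and is not a torsion prime of $\hG$. By \cite[2.28]{St}, every elementary abelian $p$-subgroup of $\hG$ lies in a torus and has connected centralizer.

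We use the following facts on Coxeter elements \cite{B,Ko,Sp}. Each complex primitive $h$-th root of unity is a simple eigenvalue of $\tau$, and its eigenvector is orthogonal to no root. Every element of $W$ with such an eigenvalue is conjugate to $\tau$. The centralizer of $\tau$ in $W$ is $\langle\tau\rangle$, and $\hH^\tau=Z$. For even $h$, the element $\tau^{h/2}$ is conjugate to the longest element of $W$.

\begin{lemma}
(i) The additive maps $\xi:\Lambda\to\F$ with $\xi\circ\tau=\zeta\xi$ form a line.

(ii) Let $\xi\ne0$ be on this line. Then $\xi$ vanishes on no root, the annihilator of $\ker\xi$ in $\hH$ has centralizer $\hH$, and $\xi$ has trivial stabilizer in $W$.

(iii) If $\xi':\Lambda\to\F$ is additive and $\zeta\xi'\in W\xi'$, then $\xi'$ is $W$-conjugate to a multiple of $\xi$.
\end{lemma}

\begin{proof}
(i) The $h$-th roots of unity remain distinct in characteristic $p$.

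(ii) The roots killed by $\xi$ form a $\tau$-stable closed subsystem $R'$. Suppose $R'\neq\emptyset$, and let $\Phi_h$ be the cyclotomic polynomial. The kernel of $\Phi_h(\tau)$ on $\Lambda\otimes\Q$ is an irreducible isotypic component, to which every root projects nontrivially. So it lies in $\Q R'$. Since $p$ is good and prime to $|Z|$, the group $\Lambda/\Z R'$ has no $p$-torsion. Hence $\xi$ kills $\Lambda\cap\Q R'$. This contains $\Psi(\tau)\Lambda$ for $\Psi=(X^h-1)/\Phi_h$, but $\xi\circ\Psi(\tau)=\Psi(\zeta)\xi\ne0$. Thus $R'=\emptyset$.

The annihilator of $\ker\xi$ is an elementary abelian $p$-group. Its centralizer is connected and has no roots, so it is $\hH$. An element of $W$ fixing $\xi$ centralizes this annihilator, and is therefore trivial.

(iii) Let $\xi'\ne0$ and $\xi'\circ w=\zeta\xi'$. Replacing $w$ by a suitable power, we may assume that its order is prime to $p$. Then $w$ has a complex eigenvalue of order $h$, so it is conjugate to $\tau$. Now apply (i).
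\end{proof}

We recall the definition of $\Kl^V$ from \cite[\S5.2]{HNY} and \cite[\S2.2]{Y1}, in the form given in \cite[\S3]{Y2}. Let $G$ be the split adjoint group over $\F_p$ dual to $\hG$. Let $H$ be a split maximal torus, so that $X_\ast(H)=\Lambda$, and let $HU$ and $B^-$ be opposite Borel subgroups. Write $\mathfrak g,\mathfrak u,\mathfrak b^-$ for the Lie algebras and $\rho\in\Lambda$ for half the sum of the positive elements of $R$.

Take an auxiliary projective line with coordinate $x$, and let $\mathbf I$ be the Iwahori subgroup at $x=0$ with reduction $B^-$. Let $\mathfrak G$ be the group of maps $g:\PP-\{0,1\}\to G$ such that $g$ normalizes $\mathbf I$ and $g(\infty)\in U$. Expansion at $x=1$ makes $\mathfrak G$ an open subset of the affine Grassmannian $\Gr$. The affine simple root coordinates at $\infty$ are homomorphisms $\phi_0,\dots,\phi_r:\mathfrak G\to\mathbb G_a$. Here $\phi_1,\dots,\phi_r$ are the simple root coordinates of $g(\infty)$, and $\phi_0$ is the coefficient of $1/x$ in the direction of the lowest root. Put $f_t=\phi_1+\dots+\phi_r+t\phi_0$. Then
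\begin{equation}
\Kl^V=R\,\mathrm{pr}_!\bigl(\mathrm{IC}_\lambda\otimes\cL_\psi(f_t)\bigr),\qquad \mathrm{pr}:\mathfrak G\times\Gm\to\Gm,
\end{equation}
where $\cL_\psi$ is the Artin--Schreier sheaf and $\mathrm{IC}_\lambda$ is the middle extension of $\Ql[k]$ from the $k$-dimensional orbit $\Gr_\lambda$. Another choice of affine generic character only translates $t$. Fix $\sqrt p$. We use the following results of \cite[Theorems 1 and 4]{HNY}.

\begin{itemize}
\item[(K1)] There is a homomorphism $\varphi:\pi_1(\Gm)\to\hG$ with $\Kl^V(k/2)=V\circ\varphi$ for all $V$. At $0$ it is tame, with regular unipotent monodromy.
\item[(K2)] If $\lambda$ is the highest short root, the Swan conductor of $\Kl^V$ at $\infty$ is the number of short simple roots. (In the simply laced case all roots count as short.)
\end{itemize}

Since $p$ is very good, $\mathfrak g$ has a nondegenerate invariant symmetric form $\kappa$ over $\F_p$. Let $\mathfrak a$ be the Lie algebra of $\mathfrak G$. It consists of the maps $X:\PP-\{1\}\to\mathfrak g$ with $X(0)\in\mathfrak b^-$ and $X(\infty)\in\mathfrak u$. There are a sum $N$ of nonzero negative simple root vectors and a highest root vector $E\neq0$ such that $df_t(X)$ is the value of $\kappa(X,N+txE)$ at $x=\infty$. This function vanishes at $x=0$, so the residue theorem gives
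\begin{equation}
df_t(X)=(X,N+txE),\qquad\hbox{where } (X,X')=\mathrm{Res}_{x=1}\,\kappa(X,X')\frac{dx}x.
\end{equation}
Put $A_a=N+aE$. The highest root has height $h-1$, so
\begin{equation}
A_{av^h}=v\,\Ad(\rho(v))A_a.
\end{equation}

\begin{lemma}
One can scale $\xi$ so that the following holds. For $\beta\in\F^\ast$ and $a=\beta^h$, the centralizer $H_a$ of $A_a$ is a maximal torus, and conjugation by some element of $G(\F)$ identifies $X_\ast(H_a)$ with $\Lambda$ in such a way that
$$-\kappa(A_a,d\mu)=\beta\,\xi(\mu).$$
With this scaling, the orbit $W\xi$ is stable under Frobenius.
\end{lemma}

\begin{proof}
By (3) we may take $\beta=1$. If $A_1$ were nilpotent, then by (3) the line $N+\F E$ would lie in the nilpotent cone. The orbit of $N$ is open in that cone and has tangent space $[\mathfrak g,N]$. But $E\notin[\mathfrak g,N]$, since $\mathrm{ad}\,N$ lowers heights. So the semisimple part of $A_1$ is nonzero.

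By (3) this semisimple part is conjugate to $\zeta$ times itself. Identify $\mathrm{Lie}\,H$ with $\mathrm{Hom}(\Lambda,\F)$ by $-\kappa$. Lemma 1.1 shows that the semisimple part is conjugate to a multiple of $\xi$ and that its centralizer is a torus. Hence it equals $A_1$. The last assertion holds because $A_1$ is $\F_p$-rational.
\end{proof}

We keep this scaling. Let $Y=\mathfrak G\cap\Gr_\lambda$. Put $L=\mathfrak g[[x-1]]$, and let $L_y\subset\mathfrak g((x-1))$ be the lattice attached to $y\in\Gr_\lambda$. The pairing in (2) gives
$$T_y\Gr_\lambda=L/(L\cap L_y)=(L+L_y)/L_y,\qquad T_y^\ast\Gr_\lambda=(L+L_y)/L.$$
Since $\mathfrak g=\mathfrak u\oplus\mathfrak b^-$, we have $\mathfrak g((x-1))=\mathfrak a\oplus L$. So we obtain a map of vector bundles
$$\Pi_y:\ T_y^\ast\cong\mathfrak a\cap(L+L_y)\longrightarrow T_y$$
with kernel $\mathfrak a\cap L_y$. This kernel is the Lie algebra of automorphisms of the $G$-bundle with level structures defined by $y$. It vanishes for $y\in\mathfrak G$, because $\mathfrak G$ normalizes $\mathfrak a$. It is nonzero for all other $y$, by the Birkhoff decomposition \cite[\S1]{HNY}. Thus $Y$ is exactly the locus where $\Pi$ is invertible.

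For $\alpha\in R$ put $\kappa_\alpha=\kappa(e,e')$, where $(e,d\alpha,e')$ is an $\mathfrak{sl}_2$-triple for the root $\alpha^\vee$ of $G$. This element of $\F_p^\ast$ depends only on the length of $\alpha$.

\begin{lemma}
Let $a=\beta^h\in\F_q^\ast$. The function $f_a$ has distinct nondegenerate critical points $y_\mu$ on $Y$, indexed $\mathrm{Gal}(\F/\F_q)$-equivariantly by $\mu\in W\lambda\subset X_\ast(H_a)$. We have $f_a(y_\mu)=h\beta\xi(\mu)$, and at $y_\mu$
$$\det\Pi\cdot\det\mathrm{Hess}(f_a)=\prod_{\pa\mu>0}\left(-\frac{\beta\xi(\alpha)}{\kappa_\alpha}\right)^{\pa\mu}.$$
\end{lemma}

\begin{proof}
Write $x=v^h$. If $S\in G(\F(v))$ satisfies $\rho(\zeta)S(\zeta v)\rho(\zeta)^{-1}=S(v)$, then $g=\rho(v)S\rho(v)^{-1}$ lies in $G(\F(x))$. If $S$ is regular at $v=0$, then $g$ fixes the barycenter of the alcove of $\mathbf I$, so it normalizes $\mathbf I$. If $S=1+S_1/v+\cdots$ at $v=\infty$, then $g(\infty)\in U$ and $f_a(g)=\kappa(A_a,S_1)$. This is seen in the big cell, where conjugation by $\rho(v)$ multiplies a root coordinate of height $i$ by $v^i$.

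By (3), conjugation by $\rho(\zeta)$ induces $\tau$ on $X_\ast(H_a)$. So the $H_a$-valued function
$$S(v)=\prod_{i=0}^{h-1}(\tau^{-i}\mu)\left(1-\frac{\zeta^i}v\right)$$
has the required equivariance. It is regular at $v=0$ because $\sum_i\tau^{-i}\mu=0$. Hence it defines $y_\mu\in\mathfrak G$, and
$$f_a(y_\mu)=\sum_i\zeta^i\beta\xi(\tau^{-i}\mu)=h\beta\xi(\mu).$$
In $\Gr$ this point is $\rho(v)\mu(x-1)$, for the branch of $v$ equal to $1$ at $x=1$. So the $y_\mu$ are distinct, lie in $\Gr_\lambda$, and depend equivariantly on $\mu$.

Let $\mathbf v$ be the vector field on $\Gr_\lambda$ generated by $A_{ax}\in L$. Since $f_a$ is a homomorphism, (2) says that $df_a(\Pi\eta)=\eta(\mathbf v)$ for every covector $\eta$ on $Y$. In other words,
$$\mathbf v={}^t\Pi(df_a).$$
By (3), $A_{ax}$ commutes with $y_\mu$. So $\mathbf v$ vanishes at $y_\mu$, with linear part $\mathrm{ad}\,A_{ax}$. It follows that $y_\mu$ is critical and that $\mathrm{ad}\,A_{ax}={}^t\Pi\circ\mathrm{Hess}(f_a)$ on its tangent space.

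After conjugation by $\rho(v)^{-1}$, this tangent space is the sum, over the $\alpha$ with $\pa\mu>0$, of the spaces $\mathfrak g_{\alpha^\vee}[[x-1]]/(x-1)^{\pa\mu}$. On each of them $\mathrm{ad}\,A_{ax}$ is multiplication by $v\,\alpha^\vee(A_a)$. Invariance of $\kappa$ gives $\alpha^\vee(A_a)=-\beta\xi(\alpha)/\kappa_\alpha$. This proves the formula, and its right side is nonzero by Lemma 1.1.
\end{proof}

For minuscule $\lambda$, the function $f_t$ is Rietsch's mirror superpotential; see \cite{LT}. The next lemma is then a form of the principle from mirror symmetry that the Hessian is the quantum Euler class. Its proof adapts the calculation of the standard Poisson structure in Bott--Samelson coordinates; compare \cite{EL}.

\begin{lemma}
Let $\lambda\ne0$ be minuscule. There are birational coordinates $z_1,\dots,z_k$ on $\Gr_\lambda$ over $\F_p$ such that $\Theta=z_1\partial_{z_1}\wedge\dots\wedge z_k\partial_{z_k}$ is regular on $\Gr_\lambda$ and vanishes exactly outside $Y$. In a basis of $T_{y_\mu}$ with exterior product $\Theta$,
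$$\det\mathrm{Hess}(f_a)=\prod_{\pa\mu=1}\beta\xi(\alpha).$$
\end{lemma}

\begin{proof}
Here $\Gr_\lambda$ is a partial flag variety of $G$. Let $\mathfrak p_y\subset\mathfrak g$ be the stabilizer of $y$, with nilradical $\mathfrak n_y$. Then $L_y=(x-1)^{-1}\mathfrak n_y+\mathfrak p_y+(x-1)L$. For $\eta\in\mathfrak n_y=T_y^\ast$, let $\eta_+$ be its projection to $\mathfrak u$ along $\mathfrak b^-$. The element of $\mathfrak a$ representing $\eta$ is $\eta/(x-1)+\eta_+$, so $\Pi(\eta)=\eta_+\bmod\mathfrak p_y$. Thus $\Pi_y$ is the image in $(\mathfrak g/\mathfrak p_y)^{\otimes2}$ of the tensor $\mathbf r=\sum e\otimes e^\ast$, where $e$ runs over a basis of positive root vectors and $e^\ast$ over the $\kappa$-dual negative root vectors.

Let $(e_i,h_i,e_i')$ be the $i$-th simple triple, $\kappa_i=\kappa(e_i,e_i')$, and $U_i(z)$ the root subgroup tangent to $e_i$. The tensor $\mathbf r-e_i\otimes e_i^\ast$ is invariant under the $i$-th minimal Levi subgroup. Hence
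\begin{equation}
\Ad(U_i(z))^{-1}\mathbf r-\mathbf r=-\kappa_i^{-1}\,e_i\otimes(z^2e_i+zh_i).
\end{equation}
Let $y_\ast$ be the $B^-$-fixed point, and let $(i_1,\dots,i_k)$ be a reduced word for the shortest element of $W$ that makes $\lambda$ antidominant. Put $g_l=U_{i_{l+1}}(z_{l+1})\cdots U_{i_k}(z_k)$. The map $(z_l)\mapsto y=g_0y_\ast$ is birational, being a chart of a Bott--Samelson resolution of $\Gr_\lambda$.

Identify $T_y$ with $\mathfrak g/\mathfrak p_{y_\ast}$ by $g_0^{-1}$. Then $\partial_{z_l}$ is the image of $\Ad(g_l)^{-1}e_{i_l}$. Since $H$ fixes $y_\ast$ and rescales the root subgroups, the image of $\Ad(g_l)^{-1}h_{i_l}$ is a combination of the $\partial_{z_m}$ with $m>l$. The image of $\mathbf r$ is zero. So by (4), $\Pi_y$ is the image of
$$\Ad(g_0)^{-1}\mathbf r-\mathbf r=-\sum_{l=1}^k\kappa_{i_l}^{-1}\Ad(g_l)^{-1}\bigl(e_{i_l}\otimes(z_l^2e_{i_l}+z_lh_{i_l})\bigr).$$
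Its matrix is triangular with diagonal entries $-z_l^2/\kappa_{i_l}$. The inversions of the reduced word are the $\alpha$ with $\pa\lambda=1$, and they have the same lengths as the simple roots in the word. Hence
$$\det\Pi=\Theta^2\prod_{\pa\lambda=1}(-\kappa_\alpha)^{-1}.$$
This proves the assertion about $\Theta$. The product is unchanged if $\lambda$ is replaced by $\mu\in W\lambda$, so Lemma 1.3 gives the Hessian.
\end{proof}

\section{Calculation of $\epsilon_0(j_\ast\Kl^V)$}

Since $dt/t$ has simple poles at $x=0,\infty$, the formulas of \cite[3.1.5.4, 3.1.5.6]{L} take the following form.
\begin{itemize}
\item[(E1)] $\epsilon_x$ is multiplicative in exact sequences, and equals $\det(-F)^{-1}$ on a sheaf supported at $x$.
\item[(E2)] $\epsilon_x(j_!\mathcal V)=-1/p$ if $\mathcal V$ is unramified at $x$ and of rank one.
\item[(E3)] Twisting $\mathcal V$ by the unramified character $z^{\deg}:F\mapsto z$ multiplies $\epsilon_x(j_!\mathcal V)$ by $z^{\mathrm{Sw}_x(\mathcal V)}$.
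\end{itemize}
Also $\epsilon_x$ is invariant under the translations $t\mapsto at$ for $a\in\F_p^\ast$, which preserve $dt/t$.

\begin{lemma}
Let $n_1,n_2,\dots$ be the sizes of the Jordan blocks of a regular unipotent element on $V$. The eigenvalues of $F$ on the inertia invariants of $\Kl^V$ at $0$ are the numbers $p^{(k+1-n_i)/2}$.
\end{lemma}

\begin{proof}
By (K1), we may assume that the logarithm of the monodromy is a sum of simple root vectors. A Frobenius element multiplies it by $1/p$, and so does $2\rho^\vee(\sqrt p)^{-1}$. Its centralizer is the product of $Z$ and a subgroup of the positive unipotent group. So the eigenvalues are $\lambda(z)p^{(k+1-n_i)/2}$ for some $z\in Z$ independent of $V$. It suffices to show that $\lambda(z)=1$ for each minuscule $\lambda\ne0$.

Let $D$ be the divisor of $\Theta$ in Lemma 1.4. The sheaf $\mathcal O(-D)$ is isomorphic to the canonical sheaf of $\Gr_\lambda$, so its only cohomology is a line in degree $k$. By Serre duality, Frobenius on this line is dual to the Cartier operator on the line spanned by $\Theta^{-1}=\bigwedge dz_l/z_l$. Hence it is the identity. For a proper $\F_p$-scheme $X$, Katz's congruence \cite{K2} reads
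$$Z(X,T)\equiv\prod_i\det(1-FT,H^i(X,\mathcal O_X))^{(-1)^{i+1}}\pmod p.$$
Applied to $\Gr_\lambda$ and $D$, it gives $Z(Y,T)\equiv(1-T)^{(-1)^{k+1}}$. Modulo a prime above $p$ the character $\psi$ is trivial, so (1) yields
$$L(\Gm,\Kl^V,T)\equiv Z(Y\times\Gm,T)^{(-1)^k}\equiv1-T.$$

The Frobenius eigenvalues on $H^\ast_c(\mathbb G_{m,\F},\Kl^V)$ are algebraic integers, and those on $H^2_c$ are divisible by $p$. The largest $n_i$ is $k+1$, so $\lambda(z)$ is an eigenvalue on the inertia invariants at $0$. These map to $H^1_c$ with kernel of weight $k>0$, so $\lambda(z)$ is an eigenvalue on $H^1_c$. Hence $\lambda(z)\equiv1$. Its order is prime to $p$, so it equals $1$.
\end{proof}

\begin{proof}[Proof of Proposition 0.3]
For odd $k$ all the $n_i$ are even, and there are $b$ of them. By (E1) and (E2), $\epsilon_0(j_!\Kl^V)=(-p)^{-n}=p^{-n}$. By Lemma 2.1, $\det(-F)$ on the stalk of $j_\ast\Kl^V$ at $0$ is $(-1)^bp^{((k+1)b-n)/2}$. The required constant is the quotient of these two numbers.
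\end{proof}

\section{Calculation of $\epsilon_\infty(j_\ast\Kl^V)$}

Let $\chi$ be the quadratic character of $\F_p^\ast$, with Kummer sheaf $\cL_\chi$, and put
$$\gamma=-\frac1{\sqrt p}\sum_{x\in\F_p^\ast}\chi(x)\psi(x),\qquad\hbox{so that }\gamma^2=\chi(-1).$$
Let $\Gamma$ be the absolute Galois group of $\F_p(t)$. Fix $t^{1/h}$ and put $\Xi=t^{1/h}\xi$. By Lemmas 1.1 and 1.2, there is a unique homomorphism $\Gamma\to W$ such that
$$\sigma(\Xi(\mu))=\Xi(\sigma\mu)\qquad(\sigma\in\Gamma,\ \mu\in\Lambda).$$
It maps the geometric Galois group onto $\langle\tau\rangle$, and an arithmetic Frobenius into $w_p\langle\tau\rangle$. On the stabilizer $\Gamma_\mu$ of $\mu$ we have the character
$$\theta_\mu=\cL_\psi\bigl(h\,\Xi(\mu)\bigr)\otimes\cL_\chi\Biggl(\prod_{\pa\mu>0}\left(\frac{\Xi(\alpha)}2\right)^{\pa\mu}\Biggr)\otimes\gamma^{|\mu|\deg}.$$
Let $\mathcal E_\mu$ be the $\mu$-weight line of the irreducible representation of $\hG$ having $\mu$ as an extremal weight. The following construction is a variant of the $L$-embeddings of Langlands and Shelstad \cite{LS}, which Kaletha \cite{Ka} used for epipelagic parameters.

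\begin{lemma}
The homomorphism $\Gamma\to W$ lifts to a homomorphism $\varphi_1$ from $\Gamma$ to the normalizer of $\hH$ such that $\Gamma_\mu$ acts on $\mathcal E_\mu$ by $\theta_\mu$ for every $\mu\in\Lambda$. It has finite image, is unramified on $\Gm$, and is tame at $0$.
\end{lemma}

\begin{proof}
For $\alpha\in R$ consider the line $\mathcal G_\alpha=H^1_c(\mathbb A^1_z,\cL_\psi(\Xi(\alpha)z^2/2))(1/2)$, with cohomology taken over the separable closure of $\F_p(t)$. It is the stalk at $y=\Xi(\alpha)$ of the sheaf $\cL_\chi(y/2)\otimes\gamma^{\deg}$. The cup product pairs $\mathcal G_\alpha$ perfectly with $\mathcal G_{-\alpha}$ and makes $\bigoplus\mathcal G_\alpha$ a symplectic space. Let $\widetilde W$ be the group of symplectic automorphisms that permute these lines according to an element of $W$. Transport of structure gives a homomorphism $\Gamma\to\widetilde W$.

Choose bases $\varepsilon_\alpha$ of $\mathcal G_\alpha$ with $\langle\varepsilon_\alpha,\varepsilon_{-\alpha}\rangle=1$ for $\alpha>0$. For $w\in W$ define $\tilde w\in\widetilde W$ by $\tilde w\varepsilon_\alpha=\varepsilon_{w\alpha}$ for all $\alpha>0$. If $\alpha>0$ and $w\alpha>0$, then also $\tilde w\varepsilon_{-\alpha}=\varepsilon_{-w\alpha}$. Hence $\widetilde{ww'}=\tilde w\tilde w'$ when the lengths add, and the lifts $\tilde s_i$ of the simple reflections satisfy the braid relations. Moreover $\tilde s_i^2$ is $-1$ on $\mathcal G_{\pm\alpha_i}$ and $1$ on the other lines.

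The kernel of $\widetilde W\to W$ consists of the families of scalars $(z_\alpha)$ with $z_{-\alpha}=z_\alpha^{-1}$. Map it $W$-equivariantly to $\hH$ by $\pi(z)=\prod_{\alpha>0}\alpha^\vee(z_\alpha)$. Tits's lifts $\dot s_i\in\hG$ satisfy the braid relations and $\dot s_i^2=\alpha_i^\vee(-1)$ \cite{T}. So $\pi$ extends to a homomorphism on $\widetilde W$ with $\pi(\tilde s_i)=\dot s_i$.

We claim that the stabilizer of $\mu$ in $\widetilde W$ acts by the same character on $\mathcal E_\mu$ and on $\bigotimes_{\pa\mu>0}\mathcal G_\alpha^{\otimes\pa\mu}$, the factors being permuted without signs. By conjugation we may assume that $\mu$ is dominant. The stabilizer is then generated by the families $(z_\alpha)$, for which the claim is clear, and by the $\tilde s_i$ with $s_i\mu=\mu$, which act trivially on both lines. This proves the claim. Since $\cL_\chi$ is multiplicative, $\Gamma_\mu$ acts on the tensor product by the last two factors of $\theta_\mu$.

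Finally choose an additive map $\Upsilon$ from $\Lambda$ to the separable closure with $\Upsilon^p-\Upsilon=h\,\Xi$. The formula
$$\mu(\varphi'(\sigma))=\psi^{-1}\bigl(\sigma\Upsilon(\sigma^{-1}\mu)-\Upsilon(\mu)\bigr)$$
defines a cocycle $\varphi':\Gamma\to\hH$, and $\mu\circ\varphi'=\cL_\psi(h\,\Xi(\mu))$ on $\Gamma_\mu$. Take $\varphi_1(\sigma)=\varphi'(\sigma)\pi(\sigma)$. The last assertion of the lemma is read off from the $\theta_\mu$.
\end{proof}

Put $\cF^V=(V\circ\varphi_1)(-k/2)$. For $a\in\F_p^\ast$ let $\varphi_a$ be the pullback of $\varphi_1$ by $t\mapsto at$. It is obtained by replacing $\Xi$ with $a^{1/h}\Xi$.

\begin{lemma}
Let $\beta^h=a\in\F_q^\ast$ and $u=t^{1/h}/\beta$. As a representation of the Galois group of $\F_q((1/u))$, the sheaf $\Kl^V(k/2)$ has a direct summand $\bigoplus_{\mu\in W\lambda}\mathcal D_\mu$, where the $\mathcal D_\mu$ are lines and $\sigma\mathcal D_\mu=\mathcal D_{\sigma\mu}$. The stabilizer of $\mu$ acts on $\mathcal D_\mu$ by an unramified twist of $\theta_\mu$, and by $\theta_\mu$ itself if $\lambda$ is minuscule.
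\end{lemma}

\begin{proof}
We have $t=au^h$ and $f_t(\rho(u)g\rho(u)^{-1})=uf_a(g)$. So $f_t$ may be replaced by $uf_a$ in (1). Extend $\mathrm{IC}_\lambda\otimes\cL_\psi(uf_a)$ by zero to the projective variety $\overline{\Gr}_\lambda$, and form its nearby cycles at $u=\infty$. Their global cohomology is the local representation of $\Kl^V$.

By Laumon's local acyclicity \cite[1.3.1.2]{L} and smooth base change, the nearby cycles vanish at the noncritical points of $f_a$ on $Y$. So each $y_\mu$ is isolated from the rest of their support, and its stalk is a direct summand of the cohomology. By Lemma 1.3 these summands are permuted as the $\mu\in X_\ast(H_a)$ are. This action is through $W$ and makes $u\beta\xi=\Xi$ equivariant, so it is the action defined above.

Since $p$ is odd, the Morse lemma gives \'etale coordinates at $y_\mu$, over its residue field, in which $f_a=h\beta\xi(\mu)+\sum_lc_lz_l^2/2$. The nearby cycles of $\cL_\psi(uc_lz^2/2)[1]$ at $z=0$ are the local Fourier transform of a quadratic character. By \cite[2.5.3.1]{L} they have rank one and equal the Gauss sum sheaf $\cL_\chi(uc_l/2)\otimes(\gamma\sqrt p)^{\deg}$. The K\"unneth formula for nearby cycles \cite[4.7]{I} now gives
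$$\mathcal D_\mu=\cL_\psi(h\,\Xi(\mu))\otimes\cL_\chi\bigl((u/2)^k\det\mathrm{Hess}(f_a)\bigr)\otimes\gamma^{k\deg}.$$
This is an unramified twist of $\theta_\mu$. For minuscule $\lambda$ it equals $\theta_\mu$ by Lemma 1.4.
\end{proof}

\begin{theorem}
Let $\eta_\infty$ be the generic point of $\PP_{(\infty)}$. There is $a\in\F_p^\ast$ such that, for every $V$, the sheaf $\Kl^V$ and the pullback of $\cF^V$ by $t\mapsto at$ have isomorphic restrictions to $\eta_\infty$.
\end{theorem}

\begin{proof}
Restrict all homomorphisms to the decomposition group at $\infty$, and let $I\supset P$ be its inertia and wild inertia subgroups.

\emph{Step 1: wild inertia.} Let $\lambda$ be the highest short root and $u=t^{1/h}$. The number of short roots is $h$ times the number of short simple roots. Each line in Lemma 3.2 has Swan conductor $1$ on the $u$-line, since $\xi(\alpha)\neq0$. By (K2) the complement of these lines is tame. Thus $P$ acts on $V$ through characters of the form $\cL_\psi(yu)$ with $y\in\F$.

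The kernel of $\hG\to\mathrm{GL}(V)$ is $Z$, so $\varphi(P)$ is an elementary abelian $p$-group. We may conjugate it into $\hH$. The short roots generate $\Z R$, whose index in $\Lambda$ is prime to $p$. So there is an additive map $\xi'\ne0$ such that $\mu\circ\varphi|_P=\cL_\psi(h\xi'(\mu)u)$ for all $\mu\in\Lambda$.

Two homomorphisms into $\hH$ that are conjugate in $\hG$ are conjugate under $W$. Hence the $W$-orbit of $u\xi'$ is Galois stable. By Lemma 1.1 (iii) we may assume $\xi'=\beta\xi$, and stability under Frobenius gives $\beta^{p-1}\xi\in W\xi$. An element of $W$ that rescales $\xi$ commutes with $\tau$ by Lemma 1.1 (ii), so it is a power of $\tau$. Therefore $a=\beta^h$ lies in $\F_p^\ast$, and $\varphi=\varphi_a$ on $P$.

\emph{Step 2: tame inertia.} Each $\varphi(\sigma)\varphi_a(\sigma)^{-1}$ centralizes $\varphi(P)$, so it lies in $\hH$ by Lemma 1.1 (ii). The endomorphism $1-\tau$ of $\hH$ is surjective. After conjugating $\varphi$ by $\hH$, we may therefore assume that $\varphi$ and $\varphi_a$ agree on a lift of a generator of $I/P$, and hence on $I$. Then $\varphi(\sigma)\varphi_a(\sigma)^{-1}\in\hH^\tau=Z$. So
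$$\varphi=\varphi_a\cdot z^{\deg}\quad\hbox{for some }z\in Z.$$

We record two consequences. The Swan conductor of $\Kl^V$ is $s=\frac1h\sum_{\xi(\mu)\ne0}m_\mu$, so $1\le s\le n/h$ if $\lambda\neq0$. For odd $k$, the inertia group of the $u$-line acts on $V^P$ by $\cL_\chi(u)$. In that case $V^I=0$, and $s-b=\dim H^1(\PP_\F,j_\ast\Kl^V)\ge0$.

\emph{Step 3: minuscule representations.} Let $V$ be minuscule, and let $\sigma$ induce the $q$-th power map on $\F$. Choose $\beta\in\F^\ast$ such that $\sigma$ fixes $t^{1/h}/\beta$. Then $\beta^h\in\F_q^\ast$, and by Lemmas 3.1 and 3.2 the traces of $\varphi(\sigma)$ and $\varphi_1(\sigma)$ on $V$ both equal $\sum_{\sigma\mu=\mu}\theta_\mu(\sigma)$. Such $\sigma$ are dense, and both images are finite. Hence
\begin{equation}
V\circ\varphi\cong V\circ\varphi_1\qquad\hbox{for minuscule }V.
\end{equation}
Comparing local constants by (E3) and translation invariance, we get $\lambda(z)^s=1$.

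\emph{Step 4: the element $z$.} If $Z=1$ there is nothing to prove. For $\SL_h$ and $\mathrm{Sp}_h$ the standard representation has $s=1$. For $E_6$ the representation of dimension $27$ has $s\in\{1,2\}$. For $E_7$ the representation of dimension $56$ has Jordan blocks of sizes $28,18,10$, so $3=b\le s\le56/18$ and $s=3$. In each case the representation is faithful and $s$ is prime to $|Z|$, so $z=1$.

The spin groups remain. Their vector representation has $s=1$, and its nonzero weights are extremal. The nonzero values of $\xi$ on these weights form one coset of $\langle\zeta\rangle$. By Lemma 3.2 this coset is stable under multiplication by $a^{1/h}$, so $a=1$. The element $z$ acts trivially on the vector representation: this is automatic in type $B$, and follows from Step 3 in type $D$. So the isomorphism (5) holds for all representations of the special orthogonal group. Together with the spin or half-spin representations, which are minuscule, these generate the representation ring. Hence it holds for all $V$.
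\end{proof}

From now on $k$ is odd. Let $\Omega'=\{\mu\in\Omega:\xi(\mu)\ne0\}$.

\begin{lemma}
The product $\Delta'=\prod_{\mu\in\Omega'}d_\mu$ lies in $\F_p^\ast$. The compactly supported cohomology of $\cF^V$ is concentrated in degree $1$, and
$$\det(-F,H^1_c(\mathbb G_{m,\F},\cF^V))=(-1)^s\,\sgn(p)\,\chi(2^s\Delta')\,p^{\frac{(k+1)s}2}.$$
\end{lemma}

\begin{proof}
The representation $V\circ\varphi_1$ is the sum of the $\mathrm{Ind}_{\Gamma_\mu}^\Gamma V_\mu$ over the $\Gamma$-orbits of weights. As a representation of $\Gamma_\mu$ we have $V_\mu=\theta_\mu\otimes C_\mu$, where $C_\mu=\mathrm{Hom}(\mathcal E_\mu,V_\mu)$ is a representation of the stabilizer $W_\mu\subset W$. If $\xi(\mu)=0$, the pullback of the summand by $t=u^h$ is geometrically a sum of copies of $\cL_\chi(u)$, so it has no cohomology.

Suppose $\xi(\mu)\neq0$. Let $f$ be the length of the $w_p$-cycle through the $\tau$-orbit of $\mu$. Put $q=p^f$, and let $\chi_q$ be the quadratic character of $\F_q^\ast$. The fixed field of $\Gamma_\mu$ is $\F_q(y)$ with $y=h\,\Xi(\mu)$. On the $y$-line $C_\mu$ is geometrically constant, and since $|\mu|$ is odd,
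$$\theta_\mu=\cL_\psi(y)\otimes\cL_\chi(2By)\otimes\gamma^{|\mu|\deg},\qquad
B=\prod_{\pa\mu>0}\left(\frac{\xi(\alpha)}{h\,\xi(\mu)}\right)^{\pa\mu}\in\F_q^\ast.$$
The cohomology of $\theta_\mu$ is a line in degree $1$, on which $F^f$ acts by
$$\chi_q(2B)\,\gamma^{f(|\mu|+1)}(\sqrt p)^f=\chi_q\bigl((-1)^{\frac{|\mu|+1}2}2B\bigr)(\sqrt p)^f.$$

Next we find $\det C_\mu$. Let $\pa\mu=0$. The subgroup $\SL_2$ attached to $\alpha$ fixes $\mathcal E_\mu$. Decompose $\bigoplus_iV_{\mu+i\alpha}$ under this subgroup. A constituent of dimension $2l+1$ contributes $l$ to $\nu(\mu,\alpha)$, and the reflection $s_\alpha$ acts on its zero weight space by $(-1)^l$. So $\det(s_\alpha,C_\mu)=(-1)^{\nu(\mu,\alpha)}$. Checking on the simple reflections of $W_\mu$, we see that $\Gamma_\mu$ multiplies
$$B'=\prod_{\alpha>0,\ \pa\mu=0}\left(\frac{\xi(\alpha)}{\xi(\mu)}\right)^{\nu(\mu,\alpha)}\in\F^\ast$$
by the character $\det C_\mu$. Hence $B'^2\in\F_q^\ast$ and $\det(F^f,C_\mu)=\chi_q(B'^2)$.

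It follows that $d_\mu\in\F_q^\ast$, and that the determinant of $F^f$ on the cohomology of $V_\mu(-k/2)$ is $\chi_q(2^{m_\mu}d_\mu)\,q^{(k+1)m_\mu/2}$. On the cohomology of the induced sheaf, $F$ cyclically permutes $f$ spaces of dimension $m_\mu$. Its determinant therefore has the extra factor $(-1)^{(f-1)m_\mu}$, and these factors multiply to $\sgn(p)$. Finally $d_\mu^p=d_{w_p\mu}$, so the norm of $d_\mu$ to $\F_p$ is the product of the $d_{\mu'}$ over the cycle. Multiplying over all cycles proves the lemma.
\end{proof}

\begin{lemma}
With $m=\sum_{\mu\in\Omega}m_\mu$, we have
$$\epsilon_0(j_!\cF^V)=\chi\bigl((-1)^{n/2}2^m\bigr)\,p^{-n/2}.$$
\end{lemma}

\begin{proof}
Two irreducible tame representations with a common character of inertia differ by an unramified twist. So by (E1) and (E3), the value of $\epsilon_0(j_!\,\cdot)$ on a tame representation depends only on the characteristic polynomial $Q$ of a fixed generator $\iota$ of tame inertia. It is multiplicative in $Q$. Write it as $\epsilon(Q)$.

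First take the standard representation of $\SL_e$, with $e$ even and prime to $p$. Here $\iota$ permutes the weight lines cyclically and $\iota^e=-1$, so $Q=X^e+1$. We have $s=b=1$, so $j_\ast\Kl^V$ has no cohomology and $c=1$. Proposition 0.3 gives $\epsilon_0(j_\ast\Kl^V)=-p^{-e}$. Hence $\epsilon_\infty(j_!\cF^V)=\epsilon_\infty(j_\ast\Kl^V)=-1$ by Theorem 3.3. Also
$$d_\mu=(-1)^{e/2}\prod_{i=1}^{e-1}\frac{1-\zeta^i}e=(-1)^{e/2}e^{2-e}.$$
Lemma 3.4 and the product formula for $j_!\cF^V$ now give
\begin{equation}
\epsilon(X^e+1)=\chi\bigl((-1)^{e/2}2\bigr)\,p^{-e/2}.
\end{equation}

Return to a general $V$. The element $\varphi_1(\iota)$ lies above a Coxeter element, and $\iota^h$ acts on $V_\mu$ by $(-1)^{|\mu|}=-1$. All lifts of Coxeter elements are conjugate, because $1-\tau$ is surjective on $\hH$. In particular $\varphi_1(\iota)^i$ is conjugate to $\varphi_1(\iota)$ for $i$ prime to $2h$. So $Q$ has integer coefficients, and its roots satisfy $X^h=-1$. By M\"obius inversion,
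$$Q=\prod_{e\mid h,\ h/e\ \mathrm{odd}}(X^e+1)^{b_e},\qquad b_e\in\Z,\qquad\sum_e eb_e=n.$$
By (6) it remains to show that $\sum b_e\equiv m\pmod2$.

Let $h_2$ be the $2$-part of $h$. Then $\sum b_e\equiv n/h_2\pmod 2$. No weight of $V$ is fixed by the longest element of $W$, since $\langle\mu,2\rho^\vee\rangle$ is odd. So no weight is fixed by $\tau^{h/2}$, and the length of every $\tau$-orbit is an odd multiple of $h_2$. Hence $m\equiv n/h_2\pmod 2$ as well.
\end{proof}

\begin{proof}[Proof of Proposition 0.4]
The Swan conductor and the invariants were found in Step 2 of the proof of Theorem 3.3. By that theorem and the product formula,
$$\epsilon_\infty(j_\ast\Kl^V)=\epsilon_\infty(j_!\cF^V)=\frac{\det(-F,H^1_c(\mathbb G_{m,\F},\cF^V))}{p^n\,\epsilon_0(j_!\cF^V)}.$$
Now apply Lemmas 3.4 and 3.5, noting that $\Delta=(-1)^{n/2}2^{m-s}\Delta'$.
\end{proof}

\section{Calculation of $\det M^V_\ell$}

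Let $k$ be odd and let $p$ be arbitrary. The geometric monodromy group of $\varphi$ is reductive by purity, and contains a regular unipotent element. So it contains the image of a principal $\SL_2$, whose center acts on $V$ by $-1$. Hence $\Kl^V$ has no geometrically constant subquotient, and $\delta=\dim H^1(\PP_\F,j_\ast\Kl^V)$.

In this situation the main theorem of \cite{Y1} gives, for each $p\ne\ell$, a Frobenius-equivariant injection
\begin{equation}
H^1(\PP_\F,j_\ast\Kl^V)\hookrightarrow\mathrm{Im}\bigl((M^V_\ell)^{I_p}\to(M^V_\ell)_{I_p}\bigr)\otimes\Ql,
\end{equation}
where $I_p$ is the inertia group at $p$. By the construction of $M^V_\ell$, its dimension is that of the left side for large $p$.

\begin{proof}[Proof of Corollary 0.2]
(i) Choose the characteristic zero map $\xi$ with values in $\Z[e^{2\pi i/h}]$. Galois conjugation permutes the resulting $d_\mu$, so $\Delta_0\in\Q^\ast$. For large $p$, reduction modulo a prime above $p$ kills none of the nonzero values of $\xi$ on the weights of $V$. Then $\delta=\delta_0$, $\sgn(p)=\sgn_0(p)$ and $\Delta=\Delta_0\bmod p$. So $\dim M^V_\ell=\delta_0$, and (i) follows from Theorem 0.1, (7) and the Chebotarev density theorem.

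(ii) If $\delta=\delta_0$, then (7) shows that $M^V_\ell$ is unramified at $p$ and identifies it with $H^1$. Now apply (i).

(iii) The sheaf $\Kl_h$ has all breaks $1/h$ at $\infty$. As $h$ is a power of $p=2$, wild inertia acts on it irreducibly \cite[1.14]{K1}. The last nontrivial ramification subgroup of the image has upper index $1/h$, is central in the image of wild inertia, and is killed by $2$. So it is $\{\pm1\}$. Since $-1$ acts on $V$ by $-1$, all breaks of $\Kl^V$ equal $1/h$, and $\delta=n/h-b$.

In characteristic zero, a weight $\mu=(\mu_1,\dots,\mu_h)$ of $V$ has $\sum\mu_i$ odd. So $\xi(\mu)=\sum\mu_i\zeta^i\equiv1$ modulo $1-\zeta$. Thus $\xi$ vanishes on no weight, and $\delta_0=n/h-b$ too.
\end{proof}

\begin{thebibliography}{HNY}
\bibitem[B]{B} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie}, Chapitres 4--6, Hermann, 1968.
\bibitem[EL]{EL} B. Elek and J.-H. Lu, Bott--Samelson varieties and Poisson Ore extensions, Int. Math. Res. Not. (2021).
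\bibitem[FSY]{FSY} J. Fres\'an, C. Sabbah and J.-D. Yu, Hodge theory of Kloosterman connections, Duke Math. J. 171 (2022).
\bibitem[FW]{FW} L. Fu and D. Wan, Functional equations of $L$-functions for symmetric products of the Kloosterman sheaf, arXiv:0812.4994.
\bibitem[G]{G} Y. Gao, Local monodromy of Kloosterman sheaves, $L$-functions and orthogonal simple wild parameters, arXiv:2612.05385.
\bibitem[GR]{GR} B. Gross and M. Reeder, Arithmetic invariants of discrete Langlands parameters, Duke Math. J. 154 (2010).
\bibitem[HNY]{HNY} J. Heinloth, B.-C. Ng\^o and Z. Yun, Kloosterman sheaves for reductive groups, Ann. of Math. 177 (2013).
\bibitem[I]{I} L. Illusie, Autour du th\'eor\`eme de monodromie locale, Ast\'erisque 223 (1994).
\bibitem[Ka]{Ka} T. Kaletha, Epipelagic $L$-packets and rectifying characters, Invent. Math. 202 (2015).
\bibitem[K1]{K1} N. Katz, \emph{Gauss Sums, Kloosterman Sums, and Monodromy Groups}, Princeton University Press, 1988.
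\bibitem[K2]{K2} N. Katz, Une formule de congruence pour la fonction $\zeta$, SGA 7, Expos\'e XXII.
\bibitem[Ko]{Ko} B. Kostant, The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group, Amer. J. Math. 81 (1959).
\bibitem[LT]{LT} T. Lam and N. Templier, The mirror conjecture for minuscule flag varieties, arXiv:1705.00758.
\bibitem[LS]{LS} R. Langlands and D. Shelstad, On the definition of transfer factors, Math. Ann. 278 (1987).
\bibitem[L]{L} G. Laumon, Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil, Publ. Math. IH\'ES 65 (1987).
\bibitem[Q]{Q} Y. Qin, $L$-functions of Kloosterman sheaves, arXiv:2305.04882.
\bibitem[Sp]{Sp} T. Springer, Regular elements of finite reflection groups, Invent. Math. 25 (1974).
\bibitem[St]{St} R. Steinberg, Torsion in reductive groups, Adv. Math. 15 (1975).
\bibitem[T]{T} J. Tits, Normalisateurs de tores I, J. Algebra 4 (1966).
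\bibitem[XY]{XY} D. Xu and L. Yi, Frobenius structure on rigid connections and arithmetic applications, arXiv:2603.09252.
\bibitem[Y1]{Y1} Z. Yun, Galois representations attached to moments of Kloosterman sums and conjectures of Evans, with an appendix by C. Vincent, Compos. Math. 151 (2015).
\bibitem[Y2]{Y2} Z. Yun, Epipelagic representations and rigid local systems, Selecta Math. 22 (2016).
\end{thebibliography}

\end{document}
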